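\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title[Real and symbolic packing spectra]{Real and symbolic packing spectra on Bedford-McMullen carpets without separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Xs}{X^{\rm symb}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}
\DeclareMathOperator{\KL}{KL}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
We study the packing spectrum of an arbitrary Bernoulli measure on an arbitrary Bedford-McMullen carpet. We show that it equals the symbolic packing spectrum, which is the value of a concave maximisation problem, except possibly at two explicit values of the local dimension. Both exceptions can occur. Hence the packing spectrum can be discontinuous in the local dimension, and it depends on how the rectangles are arranged. We also give necessary and sufficient conditions for it to reach the packing dimension of the carpet and for it to agree with the Hausdorff spectrum.
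\end{abstract}
\maketitle

\section{Introduction}

This paper is about the packing dimension of the set $X_\alpha$ of points at which a Bernoulli measure on a Bedford-McMullen carpet \cite{B}, \cite{M} has local dimension $\alpha$. Replacing balls by approximate squares gives a symbolic version $\Xs_\alpha$ of this set. The Hausdorff dimensions of both sets are known. King \cite{K} found them under a separation condition, which was weakened by Barral and Mensi \cite{BM} and removed by Jordan and Rams \cite{JR1}. The two Hausdorff spectra always agree, they are concave, and they are unchanged when the rows, or the rectangles within a row, are permuted.

Much less is known about packing dimension; see the survey \cite{Fr}. Olsen \cite{O} bounded the packing spectrum by a Legendre transform and conjectured that the bound is sharp. Reeve \cite{R} disproved this and computed the spectrum for a special class of separated measures. Recently Bhouri and Selmi \cite{BS} verified the conjecture in the uniform case and gave another separated counterexample. The closest work to ours is that of Jordan and Rams \cite{JR2}, who proved two theorems. The first gives a necessary condition, and a stronger sufficient condition, for the spectrum to reach the packing dimension of the carpet. The second treats carpets with two rows and measures equidistributed in each row. For these the real and symbolic packing spectra coincide, and they equal the Hausdorff spectrum for all measures but one.

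We remove the restrictions from the second theorem and close the gap in the first. The natural statement to aim for is that $\dim_P X_\alpha=\dim_P\Xs_\alpha$ for every measure and every $\alpha$. Theorem \ref{thm:1} proves this, and gives a formula for the common value, for all $\alpha$ outside a set of at most two points. These points are the local dimensions at two corners of the unit square. Theorem \ref{thm:2} shows that the natural statement is nevertheless false, and that the number two cannot be lowered. Theorem \ref{thm:3} decides exactly when Olsen's bound is attained, and in particular when the spectrum reaches the dimension of the carpet. Theorem \ref{thm:4} decides exactly when the packing and Hausdorff spectra agree in the interior of their domain. The last two theorems hold at the exceptional points too, although we do not have a general formula for $\dim_P X_\alpha$ at those points.

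The main difficulty is that a ball may get its mass from an approximate square adjacent to the one containing its centre, and the heaviest adjacent square changes with the scale. For Hausdorff dimension one can select good scales, as in \cite{JR1}, but for packing dimension every scale has to be controlled. When the heaviest square moves across a horizontal line, a long block of digits is overwritten, and this lets a point of $X_\alpha$ escape the constraints which define $\Xs_\alpha$. We show, using the concavity of a value function, that such a move gains no entropy unless $\alpha$ is exceptional.

Several ingredients come from earlier work. The relation \eqref{adm} below extends the recursion for row frequencies in \cite{JR2}. Lower bounds from measures which change with the scale appear in \cite{R}, \cite{JR2} and \cite{BB}. We count approximate squares by the method of types, as in \cite{Ko}, and the value function is the usual one from discounted dynamic programming \cite{SL}.

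\section{Notation and results}

Fix integers $2\leq m<n$ and put $\sigma=\log m/\log n$. From now on \emph{logarithms are to base $m$}. Let $D\subseteq\{0,\ldots,m-1\}\times\{0,\ldots,n-1\}$. The digit $(i,j)$ lies in row $i$ and column $j$, and as in \cite{JR2} we assume that at least two rows and two columns are occupied. Let $n_i$ be the number of digits in row $i$. Sums over $i$ run over occupied rows. For $\omega=(i_k,j_k)_{k\geq1}\in\Sigma=D^\N$ let
\[
\Pi(\omega)=\sum_{k\geq1}(j_kn^{-k},i_km^{-k}).
\]
The carpet is $\Lambda=\Pi(\Sigma)$. Given a positive probability vector $p=(p_{ij})$ on $D$, let $\mu=\Pi_*(p^\N)$ and $q_i=\sum_jp_{ij}$, with $p_{ij}=0$ off $D$. Define functions on $D$ by
\[
v(i,j)=v_i=-\log q_i,\qquad u(i,j)=-\log(p_{ij}/q_i),\qquad c=v+\sigma u,
\]
and put $\amin=\min c$, $\amax=\max c$. Note that $u,v\geq0$.

The \textbf{row word} and \textbf{column word} of $\omega$ at level $N$ are $i_1\ldots i_N$ and $j_1\ldots j_{\lfloor\sigma N\rfloor}$. We read them as integers in base $m$ and base $n$. The \textbf{approximate square} $C_N(\omega)$ consists of the sequences with the same two words as $\omega$. Its $p^\N$-measure is $m^{-F_N(\omega)}$, where
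\[
F_N(\omega)=\sum_{k\leq N}v(\omega_k)+\sum_{k\leq\sigma N}u(\omega_k).
\]
The level sets are
\[
X_\alpha=\Big\{x\in\Lambda:\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\alpha\Big\},\quad
\Xs_\alpha=\Pi\Big\{\omega:\frac{F_N(\omega)}N\to\alpha\Big\}.
\]

We call $\omega'\in\Sigma$ an \textbf{$N$-neighbour} of $\omega$ if their row words at level $N$ differ by at most $1$ and so do their column words. It is then a neighbour at every earlier level. Let $G_N(\omega)$ be the minimum of $F_N$ over the $N$-neighbours of $\omega$. The neighbours fill at most nine approximate squares. They include every $\omega'$ with $|\Pi\omega-\Pi\omega'|<m^{-N}$, and they all project to within $4nm^{-N}$ of $\Pi\omega$. Therefore
\begin{equation}\label{balls}
\Pi(\omega)\in X_\alpha\quad\Longleftrightarrow\quad G_N(\omega)/N\to\alpha.
\end{equation}

We need two standard estimates for packing dimension.

\begin{lem}\label{lem:pack}
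Let $Y\subseteq\Sigma$.
\begin{itemize}
\item[(a)] If $Y$ is a countable union of sets, each meeting at most $m^{sN+o(N)}$ approximate squares of level $N$, then $\dim_P\Pi Y\leq s$.
\item[(b)] If $\nu$ is a probability measure on $\Sigma$ and $\nu$-almost every $\omega$ lies in $Y$ and satisfies $\limsup_N-\frac1N\log\nu(C_N(\omega))\geq s$, then $\dim_P\Pi Y\geq s$.
\end{itemize}
\end{lem}
\begin{proof}
Packing dimension is the countably stabilised upper box dimension \cite[Chapter 3]{F}. This gives (a). For (b), the Borel-Cantelli lemma shows that a set whose projection has upper box dimension less than $s$ is $\nu$-null.
\end{proof}

Let $\Delta$ be the set of probability vectors on $D$. For $w\in\Delta$ we write $u(w)$, $v(w)$, $c(w)$ for the means, $\pi w$ for the row marginal, $H(w)$ for the entropy, and $\bar H(w)$ for the entropy of $\pi w$. A sequence $(w_k)_{k\in\Z}$ in $\Delta$ is \textbf{$\alpha$-admissible} if
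\begin{equation}\label{adm}
v(w_k)+\sigma u(w_{k+1})=\alpha\qquad\text{for all }k\in\Z.
\end{equation}
For $\alpha\in[\amin,\amax]$ there are constant admissible sequences, and we define
\begin{equation}\label{P}
P(\alpha)=\max\ (1-\sigma)\Big(\bar H(w_0)+\sum_{k\geq1}\sigma^kH(w_k)\Big),
\end{equation}
the maximum being over all $\alpha$-admissible sequences. By compactness it is attained and $P$ is upper semicontinuous in $(p,\alpha)$. Since \eqref{adm} is linear, $P$ is concave in $\alpha$, and hence continuous in $\alpha$.

\begin{defn}
Suppose that $q_0$ and $q_{m-1}$ are positive and distinct, and that $p_{i,0}$ and $p_{i,n-1}$ are positive and distinct for some $i$. Let $h$ be the heavier of the rows $0$ and $m-1$. The \textbf{exceptional set} is
\[
E=\{c(h,j):j\in\{0,n-1\},\ (h,j)\in D\}.
\]
In all other cases $E=\emptyset$.
\end{defn}

We can now state the results. None of them assumes any separation.

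\begin{thm}\label{thm:1}
For every $\alpha\in[\amin,\amax]$,
\[
\dim_PX_\alpha\geq\dim_P\Xs_\alpha=P(\alpha).
\]
If $\alpha\notin E$ then $\dim_PX_\alpha=P(\alpha)$. Both sets are empty for $\alpha\notin[\amin,\amax]$.
\end{thm}

\begin{thm}\label{thm:2}
There is a Bernoulli measure on a Bedford-McMullen carpet for which $E$ consists of two points of $(\amin,\amax)$ and $\dim_PX_\alpha>\dim_P\Xs_\alpha$ at both. Its packing spectrum is discontinuous at these points, is not concave, and is changed by a permutation of the rows.
\end{thm}

For $\lambda\in\R$ let $p^{(\lambda)}$ and $q^{(\lambda)}$ be the probability vectors proportional to $(p_{ij}^\lambda)$ on $D$ and to $(q_i^\lambda)$ on the occupied rows. Olsen's bound is the Legendre transform of
\[
\tau(\lambda)=\sigma\log\sum_{(i,j)\in D}p_{ij}^\lambda+(1-\sigma)\log\sum_iq_i^\lambda,
\]
and $\tau(0)=\dim_P\Lambda$.

\begin{thm}\label{thm:3}
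Let $\alpha\in[\amin,\amax]$ and $\lambda\in\R$. Then $\dim_PX_\alpha\leq\lambda\alpha+\tau(\lambda)$, and the following are equivalent.
\begin{enumerate}
\item $\dim_PX_\alpha=\lambda\alpha+\tau(\lambda)$.
\item $\dim_P\Xs_\alpha=\lambda\alpha+\tau(\lambda)$.
\item We have $\alpha=c(p^{(\lambda)})$ and $\sum_iq_i^{(\lambda)}v_i=v(p^{(\lambda)})$, and there are $w,w_-,w_+\in\Delta$ with $\pi w=q^{(\lambda)}$ such that
\[
v(w_-)\leq\alpha-\sigma u(w')\leq v(w_+)\qquad\text{for each }w'\in\{w,w_-,w_+\}.
\]
\end{enumerate}
Moreover, each of the sets $\bigcup_\alpha X_\alpha$ and $\bigcup_\alpha\Xs_\alpha$ has packing dimension $\dim_P\Lambda$ if and only if {\rm(3)} holds with $\lambda=0$ and $\alpha=c(p^{(0)})$.
\end{thm}

Condition (3) is a finite system of linear equations and inequalities in $w,w_-,w_+$. For $\lambda=0$ its second equation is the necessary condition of \cite{JR2}. As an example, take two rows of mass $1/2$, one containing a single rectangle and the other containing two with conditional probabilities $b\leq1/2$ and $1-b$. Here the necessary condition of \cite{JR2} always holds and the sufficient condition never does. Since $v$ is constant, (3) with $\lambda=0$ reduces to
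\[
-\tfrac12\log(1-b)\leq-\tfrac13\log(b(1-b))\leq-\tfrac12\log b.
\]
So the spectrum reaches $\dim_P\Lambda$ exactly when $b\leq(3-\sqrt5)/2$.

To compare with Hausdorff dimension, put
\[
Z_i(\lambda)=\sum_{j:(i,j)\in D}(p_{ij}/q_i)^\lambda,\qquad\beta(\lambda)=\log\sum_iq_i^\lambda Z_i(\lambda)^\sigma.
\]
For $\alpha\in(\amin,\amax)$ there is a unique $\lambda$ with $\alpha=-\beta'(\lambda)$, and by \cite{K} and \cite[Theorem 1]{JR1},
\begin{equation}\label{haus}
\dim_HX_\alpha=\lambda\alpha+\beta(\lambda).
\end{equation}
The value $\lambda=1$ corresponds to $\alpha=c(p)=\dim\mu$. For $\theta\in\R$ let $\mu_\theta$ be the Bernoulli measure with $p_{ij}$ proportional to $n_i^{\theta-1}$.

\begin{thm}\label{thm:4}
Let $\alpha=-\beta'(\lambda)\in(\amin,\amax)$.
\begin{enumerate}
\item Each of $\dim_PX_\alpha$ and $\dim_P\Xs_\alpha$ equals $\dim_HX_\alpha$ if and only if either
\begin{itemize}
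\item[(a)] $Z_i(\lambda)$ is the same for all occupied rows, or
\item[(b)] $\mu=\mu_\theta$ for some $\theta\neq-\sigma$.
\end{itemize}
\item For a fixed carpet, the function $(p,\alpha)\mapsto\dim_P\Xs_\alpha$ is discontinuous at $(p,\alpha)$ if and only if $\mu=\mu_{-\sigma}$ and $\alpha\neq\dim\mu$.
\end{enumerate}
\end{thm}

A non-zero exponential sum has finitely many real zeros. So the two spectra agree either on all of $(\amin,\amax)$ or at only finitely many of its points. On a carpet with two rows of different sizes, the $\mu_\theta$ are the measures considered in \cite{JR2}, and $\mu_{-\sigma}$ is the special measure found there. For that measure the arXiv version of \cite{JR2} asserts a strict inequality at all interior $\alpha$. The value $\alpha=\dim\mu$ has to be excluded, since both spectra equal $\alpha$ there.

\section{Proof of Theorem \ref{thm:1}}

The proof has four parts. We first obtain the lower bound from a product measure. Next we reduce the upper bound to an inequality for scaling limits of digit sequences. We then describe how the heaviest neighbour moves in such a limit, and finally we estimate the entropy.

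\subsection{The lower bound}

Let $(w_k)$ attain the maximum in \eqref{P}, and choose $w^*\in\Delta$ with $c(w^*)=\alpha$. For $r\geq1$ and $-r<k\leq r$ put
\[
z_{r^2-k}=\Big(1-\frac1r\Big)\Big(\Big(1-\frac{|k|}r\Big)w_k+\frac{|k|}rw^*\Big)+\frac1rp^{(0)}.
\]
This defines $z_k\in\Delta$ for all $k\geq0$. The coefficients change by $O(1/r)$ at each step, so $v(z_{k+1})+\sigma u(z_k)\to\alpha$. Let $\nu$ be the product measure under which $\omega_\ell$ has law $z_k$ for $\sigma^{1-k}<\ell\leq\sigma^{-k}$. The expectation of $F_N$ is then $\alpha N+o(N)$, and by the strong law of large numbers $F_N/N\to\alpha$ almost surely.

At position $\ell\geq 2$ every digit has probability at least a constant times $1/\log\ell$. By the Borel-Cantelli lemma, almost surely the constant stretches at the ends of the two words of level $N$ have length $O(\sqrt N)$. The words of an $N$-neighbour therefore differ from those of $\omega$ in $O(\sqrt N)$ places, and $G_N/N\to\alpha$ as well.

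Let $N_r=\lfloor\sigma^{-r^2}\rfloor$. For fixed $k$, the law of the digits in $(\sigma^{k+1}N_r,\sigma^kN_r]$ tends to $w_k$, apart from boundedly many positions. The information of a single digit has uniformly bounded variance, so the strong law gives
\[
-\frac1{N_r}\log\nu(C_{N_r}(\omega))\to P(\alpha)
\]
almost surely. By \eqref{balls} and Lemma \ref{lem:pack}, $\dim_P(X_\alpha\cap\Xs_\alpha)\geq P(\alpha)$.

\subsection{Profiles}

For measurable $w:(0,\infty)\to\Delta$ define
\[
f_w(t)=\int_0^tv(w)+\int_0^{\sigma t}u(w),\qquad\E(w)=\int_0^\sigma H(w)+\int_\sigma^1\bar H(w).
\]
We say that such functions converge if their integrals over $(0,t)$ converge for every $t$. By the Arzel\`a-Ascoli theorem every sequence has a convergent subsequence. Let $w_{\omega,N}(t)$ be the point mass at $\omega_{\lceil tN\rceil}$. If $N_r\to\infty$ and $w_{\omega^r,N_r}\to w$, then $F_{\lfloor tN_r\rfloor}(\omega^r)/N_r\to f_w(t)$.

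We call such a limit $w$ an \textbf{$\alpha$-profile} if
\[
G_{\lfloor tN_r\rfloor}(\omega^r)/N_r\to\alpha t\qquad\text{for all }t>0,
\]
and a \textbf{symbolic $\alpha$-profile} if $f_w(t)=\alpha t$ for all $t>0$.

\begin{lem}\label{lem:profile}
Let $K\subseteq\R$ be closed, and suppose that $X=\bigcup_{\alpha\in K}X_\alpha$ is non-empty. Then for some $\alpha\in K$ there is an $\alpha$-profile $w$ with $\E(w)\geq\dim_PX$. The same holds for the symbolic sets, with a symbolic profile.
\end{lem}
\begin{proof}
Divide each of $(0,\sigma]$ and $(\sigma,1]$ into $2^r$ equal intervals. Let $\E_r(w)$ be the value of $\E$ after $w$ is replaced by its average on each interval. Then $\E_r$ is continuous, and $\E_r(w)$ decreases to $\E(w)$ by concavity and Lebesgue's differentiation theorem.

A word of length $\ell$ has one of polynomially many frequency vectors $z$, and at most $m^{\ell H(z)}$ words have frequency vector $z$. Apply this to the digits in the intervals of $(0,\sigma N]$ and to the rows in the intervals of $(\sigma N,N]$. We find that $\{\omega:\E_r(w_{\omega,N})\leq s\}$ meets at most $m^{sN+o(N)}$ approximate squares of level $N$.

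By Lemma \ref{lem:pack}(a), for each $r$ there are $\alpha_r\in K$ and $\omega^r\in\Pi^{-1}X_{\alpha_r}$ such that
\[
\E_r(w_{\omega^r,N})>\dim_PX-1/r
\]
for infinitely many $N$. Choose such an $N=N_r\geq r^2$, so large that $|G_M(\omega^r)/M-\alpha_r|<1/r$ for all $M\geq\lfloor N_r/r\rfloor$. The $\alpha_r$ are bounded, so along a subsequence $\alpha_r\to\alpha\in K$ and $w_{\omega^r,N_r}\to w$. Then $w$ is an $\alpha$-profile. By monotonicity $\E_r(w)\geq\dim_PX$ for every $r$, and so $\E(w)\geq\dim_PX$. For the symbolic sets, use $F$ in place of $G$.
\end{proof}

\subsection{The heaviest neighbour}

Fix an $\alpha$-profile $w$ and the sequence $(\omega^r,N_r)$ which defines it.

A \textbf{row block} of a sequence is a maximal interval of positions $(a,a']$ on which $i_k$ is constant and equal to $0$ or $m-1$. Adding $\pm1$ to the row word of level $N$ has one of two effects, provided the result is again a word of that level. Either only the last letter changes, or $N$ lies in a row block $(a,a']$ with $a\geq1$, the letter $i_a$ changes by one, and $i_k$ becomes $m-1-i_k$ for $a<k\leq N$. We call the second operation a \textbf{flip}. A row block is \textbf{active} if $a\geq1$ and its flip uses only occupied rows. Column blocks and their flips are defined in the same way, with $n$ in place of $m$.

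For each rational $t>0$, consider the active row block of $\omega^r$ containing $\lfloor tN_r\rfloor$, or that single position if there is no such block. After passing to a diagonal subsequence, its endpoints divided by $N_r$ converge in $[0,\infty]$. The non-degenerate limits $(s,e]$ are called \textbf{row runs}. They form a countable disjoint family, which contains every non-degenerate subsequential limit of rescaled active row blocks. We obtain \textbf{column runs} from the column blocks in the same way. On a row run $w$ is almost everywhere supported on one fixed row, $0$ or $m-1$, and similarly for column runs.

A \textbf{variant} is a pair $\gamma=(I,I')$, where $I$ is a row run or empty and $I'$ is a column run or empty. Let $w_\gamma$ be obtained from $w$ by applying $i\mapsto m-1-i$ at times in $I$ and $j\mapsto n-1-j$ at times in $I'$. These reflections preserve $H$ and $\bar H$. On each row run $w_\gamma$ is supported on one row, which we say $\gamma$ \textbf{uses} on that run.

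We call $\gamma$ \textbf{visible at $t$} if, along some subsequence, there are $\lfloor tN_r\rfloor$-neighbours $\tilde\omega^r$ of $\omega^r$ such that $w_{\tilde\omega^r,N_r}$ converges to a function which equals $w_\gamma$ on $(0,\sigma t)$ and has the same row marginal as $w_\gamma$ on $(0,t)$. Then $\gamma$ is visible at all earlier times, and $f_\gamma:=f_{w_\gamma}$ is defined on $[0,t]$. The functions $f_\gamma$ are non-decreasing and have a common Lipschitz constant. We say that $\gamma$ \textbf{leads at $t$} if it is visible at $t$, $f_\gamma(t)=\alpha t$, $I$ is empty or contains $t$, and $I'$ is empty or contains $\sigma t$.

\begin{lem}\label{lem:lead}
At every $t>0$ some variant leads.
\end{lem}
\begin{proof}
Let $N=\lfloor tN_r\rfloor$ and let $\tilde\omega^r$ be a neighbour attaining $G_N(\omega^r)$. Along a subsequence, either its row word differs from that of $\omega^r$ in $o(N_r)$ places, or it is the flip in an active block and these blocks converge to a row run containing $t$. Take $I$ to be empty in the first case and to be this run in the second. Choose $I'$ from the column words in the same way, and pass to a further subsequence along which $w_{\tilde\omega^r,N_r}$ converges. Then $(I,I')$ leads at $t$.
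\end{proof}

Enumerate the variants and let $\gamma(t)$ be the first one leading at $t$. This is a measurable choice. Define
\[
\xi(t)=v\big(w_{\gamma(t)}(t)\big),\qquad\tilde w(\sigma t)=w_{\gamma(t)}(\sigma t),
\]
and for $z\in\Delta$ write
\[
y(z)=\alpha-\sigma u(z).
\]
We have $f_\gamma'=\alpha$ almost everywhere on the set where $\gamma$ leads. Hence for almost every $t$ we have $\tilde w(t)\in\Delta$ and
\begin{equation}\label{step}
\xi(t/\sigma)=y(\tilde w(t)),\quad H(\tilde w(t))=H(w(t)),\quad\bar H(\tilde w(t))=\bar H(w(t)).
\end{equation}
All variants have the same row marginal outside the row runs, so
\begin{equation}\label{match}
\xi(t)=v(\tilde w(t))\quad\text{for almost every $t$ outside the row runs.}
\end{equation}

If $q_0=q_{m-1}$ then $\xi=v(\tilde w)$ almost everywhere. This is also true, together with \eqref{step}, for a symbolic profile if we put $\tilde w=w$ and $\xi=v(w)$. In these two cases the rest of the proof is to be read with no row runs. If $q_0q_{m-1}=0$ there are no active blocks. So whenever row runs occur below, $q_0$ and $q_{m-1}$ are positive and distinct. We write $h$ for the heavier row and $g=|v_0-v_{m-1}|>0$.

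Let $J$ be the set of values $v(w_0)$ over all one-sided sequences $(w_k)_{k\leq0}$ in $\Delta$ satisfying $v(w_{k-1})=y(w_k)$ for $k\leq0$. This is relation \eqref{adm}. The set $J$ is compact, and a number lies in $J$ exactly when it equals $v(z)$ for some $z\in\Delta$ with $y(z)\in J$. We call a number \textbf{stationary} if it equals both $v(z)$ and $y(z)$ for some $z\in\Delta$. Stationary numbers belong to $J$.

\begin{lem}\label{lem:runs}
Let $I=(s,e]$ be a row run.
\begin{itemize}
\item[(a)] If $s>0$ and $e'=\min(e,s/\sigma)$, there is $\epsilon>0$ such that every variant leading at a time in $(s,e'+\epsilon)$ uses row $h$ on $I$.
\item[(b)] If $e\leq s/\sigma$ then $\xi=v(\tilde w)$ almost everywhere on $I$.
\item[(c)] If $e>s/\sigma$ then $\xi(t)$ is stationary for almost every $t\in I$.
\end{itemize}
Consequently $\xi(t)\in J$ for almost every $t>0$.
\end{lem}
\begin{proof}
(a) Suppose that $\gamma$ uses the lighter row on $I$ and is visible at $t\in(s,e')$, with neighbours $\tilde\omega^r$. Put $N=\lfloor tN_r\rfloor$. For large $r$, $N$ lies in an active block $(a,a']$ of $\omega^r$ with $a>\sigma N$. Either the row word of $\omega^r$ or its flip equals $h$ on $(a,N]$. This word consists of occupied rows and agrees with the row word of $\tilde\omega^r$ up to position $\sigma N$. Together with the column word of $\tilde\omega^r$ it therefore defines an $N$-neighbour of $\omega^r$, on which $F_N$ equals $F_N(\tilde\omega^r)-(t-s)gN_r+o(N_r)$. It follows that
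\[
f_\gamma(t)\geq\alpha t+(t-s)g.
\]
So $\gamma$ does not lead in $(s,e')$. If it leads at $t\geq e'$, monotonicity gives $\alpha t\geq f_\gamma(e')\geq\alpha e'+(e'-s)g$, which is impossible for $t$ close to $e'$.

(b) A variant leading after time $e$ does not reflect $I$. By (a), $w$ itself is therefore supported on row $h$ on $I$. For $t\in I$ we have $t/\sigma>e$, so $\tilde w(t)$ is also supported on row $h$. By (a), $\xi=v_h$ almost everywhere on $I$.

(c) For $t\in(s/\sigma,e)$ both $t$ and $\sigma t$ lie in $I$. So $v(\tilde w(\sigma t))=\xi(t)=y(\tilde w(\sigma t))$ for almost all such $t$. If $s>0$, then (a) shows that $v_h$ is one of these stationary values, and that $\xi=v_h$ almost everywhere on $(s,s/\sigma)$.

Thus for almost every $t$, at each of the times $t,t/\sigma,t/\sigma^2,\ldots$ either $\xi$ is stationary or $\xi=v(\tilde w)$. Follow the vectors $\tilde w(t),\tilde w(t/\sigma),\ldots$ until the first time, if any, at which $\xi$ is stationary, and then continue with a constant sequence. By \eqref{step} this shows that $\xi(t)\in J$.
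\end{proof}

In particular $J\neq\emptyset$. A limit point $z$ of the averages of a one-sided sequence as above satisfies $c(z)=\alpha$. So profiles exist only for $\alpha\in[\amin,\amax]$, and by Lemma \ref{lem:profile} the level sets are empty for other $\alpha$.

\subsection{The upper bound}

For $L>0$ and $x\in\R$ define
\[
W(x)=\max\sum_{k\geq1}\sigma^{k-1}\big((1-\sigma)H(w_k)-L|y(w_k)-x_{k-1}|\big),
\]
where the maximum is over all $w_1,w_2,\ldots\in\Delta$, with $x_0=x$ and $x_k=v(w_k)$. The sum is jointly concave in $x$ and $(w_k)$, so $W$ is a finite concave function on $\R$. Taking $w_1=z$ gives
\begin{equation}\label{bellman}
W(y(z))\geq(1-\sigma)H(z)+\sigma W(v(z))\qquad\text{for all }z\in\Delta.
\end{equation}
Put
\[
M_L=\max\{(1-\sigma)\bar H(w_0)+\sigma W(v(w_0)):w_0\in\Delta,\ y(w_0)\in J\}.
\]
A constant admissible sequence shows that $M_L\geq0$. Hence any limit point, as $L\to\infty$, of maximising sequences $(w_k)_{k\geq0}$ has $y(w_k)=v(w_{k-1})$ for $k\geq1$ and $y(w_0)\in J$. It therefore extends to an admissible sequence, and
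\begin{equation}\label{ML}
\limsup_{L\to\infty}M_L\leq P(\alpha).
\end{equation}

For a row run $I=(s,e]$ write $T=\min(e,1)$, and call $I$ \textbf{long} if $s<\sigma T$. The next lemma shows that nothing is gained on a long run. It is the only place where $E$ enters.

\begin{lem}\label{lem:key}
Suppose that $\alpha\notin E$ and that $I=(s,e]$ is long. There is $b\in\{0,m-1\}$ with $v_b\in J$ such that
\begin{equation}\label{key}
sW(v_h)+\int_s^{\sigma T}H(w)\leq\sigma TW(v_b).
\end{equation}
If $T=e$, then $b$ is the row which supports $w$ on $I$.
\end{lem}
\begin{proof}
We first claim that if $\gamma$ leads at a time $t>s/\sigma$ and uses row $b$ on $I$, then
\begin{equation}\label{start}
f_\gamma(s/\sigma)=\alpha s/\sigma+(s/\sigma-s)(v_b-v_h).
\end{equation}
This is trivial for $s=0$, so let $s>0$. The row run reflected by $\gamma$, if any, contains $t$ and so does not meet $(0,s)$. The column run reflected by $\gamma$, if any, contains $\sigma t>s$. It can meet $(0,s)$ only if $s$ is in its interior. Suppose that this happens. By Lemma \ref{lem:runs}(a), for almost all $t'$ slightly greater than $s/\sigma$ we have $\xi(t')=v_h$, and $\tilde w(\sigma t')$ is the point mass at $(h,0)$ or $(h,n-1)$. By \eqref{step}, $\alpha$ is the value of $c$ at that digit. Since $\alpha\notin E$, it must be that $p_{i,0}=p_{i,n-1}$ whenever both are positive, and then the column reflection does not change $u$. In every case, therefore,
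\[
f_\gamma(s/\sigma)=\int_0^s(u+v)(w)+(s/\sigma-s)v_b.
\]
Apply this to the variants $\gamma(t)$ as $t$ decreases to $s/\sigma$. They use row $h$, and by the common Lipschitz bound $f_{\gamma(t)}(s/\sigma)\to\alpha s/\sigma$. This determines the integral and proves \eqref{start}.

Now choose times $T_k>T$ decreasing to $T$, outside the null sets above, such that the variants $\gamma_k=\gamma(T_k)$ all use the same row $b$ on $I$. If $T<e$ then $v_b=\xi(T_k)\in J$ for large $k$. If $T=e$ then $\gamma_k$ does not reflect $I$, so $b$ is the row of $w$. In that case, for almost every $t\in(\sigma e,e)$ we have $v(\tilde w(t))=v_b$ and $y(\tilde w(t))=\xi(t/\sigma)\in J$, so again $v_b\in J$.

We have $f_{\gamma_k}(T)\to\alpha T$ and
\[
f_{\gamma_k}(T)-f_{\gamma_k}(s/\sigma)=\sigma^{-1}\int_s^{\sigma T}c(w_{\gamma_k}).
\]
Combining this with \eqref{start} gives
\begin{equation}\label{balance}
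\int_s^{\sigma T}\big(\alpha-c(w_{\gamma_k})\big)\to(1-\sigma)s(v_b-v_h).
\end{equation}
By concavity there is $\kappa$ such that $W(x)\leq W(v_b)+\kappa(x-v_b)$ for all $x$. If $z\in\Delta$ is supported on row $b$ then $y(z)-v_b=\alpha-c(z)$, and so \eqref{bellman} gives
\[
(1-\sigma)H(z)\leq(1-\sigma)W(v_b)+\kappa(\alpha-c(z)).
\]
Take $z=w_{\gamma_k}(t)$, integrate over $(s,\sigma T)$ and use \eqref{balance}. We obtain
\[
\int_s^{\sigma T}H(w)\leq(\sigma T-s)W(v_b)+s\kappa(v_b-v_h).
\]
Finally $\kappa(v_b-v_h)\leq W(v_b)-W(v_h)$ by the choice of $\kappa$, which proves \eqref{key}.
\end{proof}

\begin{prop}\label{prop:upper}
Let $w$ be a symbolic $\alpha$-profile, or an $\alpha$-profile with $\alpha\notin E$, or an $\alpha$-profile with no row run meeting $(0,1)$. Then $\E(w)\leq P(\alpha)$.
\end{prop}
\begin{proof}
In the first and third cases there are no long runs, so in all cases Lemma \ref{lem:key} applies to every long run. Unions and sums below are over the long runs, each with its own $s$, $T$ and $b$. Let $\hat\xi=v_b$ on each interval $(\sigma T,T)$ and $\hat\xi=\xi$ elsewhere. Then $\hat\xi\in J$ almost everywhere. Put
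\[
A=(0,\sigma)\setminus\bigcup(s,\sigma T).
\]

We check that $\hat\xi=v(\tilde w)$ almost everywhere on $A$. Outside the row runs this is \eqref{match}. A run which meets $(0,\sigma)$ and is not long has $e\leq s/\sigma$, so Lemma \ref{lem:runs}(b) applies to it. If $t\in A$ lies in a long run and $t\neq\sigma T$, then $\sigma T<t<\sigma$. Hence $T=e$ and $t/\sigma>e$, so $\tilde w(t)$ is supported on row $b$.

Apply \eqref{bellman} to $\tilde w(t)$ and integrate over $A$. By \eqref{step},
\begin{equation}\label{onA}
(1-\sigma)\int_AH(w)\leq\sigma\int_{A/\sigma}W(\xi)-\sigma\int_AW(\hat\xi).
\end{equation}
Let $O=(0,1)\setminus\bigcup(s,T)$. Up to null sets we have the disjoint decompositions
\[
A/\sigma=O\cup\bigcup(s,s/\sigma),\qquad A\cup(\sigma,1)=O\cup\bigcup(\sigma T,T).
\]
On $O$ we have $\xi=\hat\xi$, and on $(s,s/\sigma)$ we have $\xi=v_h$. So the right hand side of \eqref{onA} equals
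\[
\sigma\int_\sigma^1W(\hat\xi)+(1-\sigma)\sum\big(sW(v_h)-\sigma TW(v_b)\big).
\]
By \eqref{key} we conclude that $(1-\sigma)\int_0^\sigma H(w)\leq\sigma\int_\sigma^1W(\hat\xi)$, that is,
\[
\E(w)\leq\frac1{1-\sigma}\int_\sigma^1\big((1-\sigma)\bar H(w)+\sigma W(\hat\xi)\big).
\]

The integrand is at most $M_L$ almost everywhere. Outside the row runs this is seen by taking $w_0=\tilde w(t)$, since $y(\tilde w(t))=\xi(t/\sigma)\in J$. Inside a row run $\bar H(w(t))=0$, and $\hat\xi(t)\in J$ means that $\hat\xi(t)=v(w_0)$ for some $w_0$ with $y(w_0)\in J$. Thus $\E(w)\leq M_L$, and \eqref{ML} finishes the proof.
\end{proof}

Lemma \ref{lem:profile} with $K=\{\alpha\}$ and Proposition \ref{prop:upper} give the upper bounds in Theorem \ref{thm:1}, whose proof is now complete.

\section{Proof of Theorem \ref{thm:2}}

We make \eqref{start} fail. During a long column block the square containing the point becomes lighter than its horizontal neighbour. A vertical neighbour then takes over while this deficit is recovered. After defining the measure, we bound $P$ from above and construct a larger subset of $X_\alpha$.

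\subsection{The measure}

Let $\delta>0$ be small, let $m$ be a large fifth power and let $n=m^2$, so that $\sigma=1/2$. Choose disjoint sets $\mathcal A,\mathcal C\subseteq\{3,\ldots,\lfloor n/3\rfloor\}$ with $|\mathcal A|=m^{2/5}$ and $|\mathcal C|=m$. We start with the following digits, to which we attach numbers $Y$ and $R$.
\[
\begin{array}{l|c|c}
\text{digits}&Y&R\\\hline
(0,n-1),\ (1,0),\ (2,0),\ (3,0),\ (3,n-1)&0&0\\
(1,1),\ (1,n-1)&1&0\\
(m-1,0)&20&0\\
\{0\}\times\mathcal A&(9+\delta)/180&2\\
\{m-1\}\times\mathcal A&1&2\\
\{0\}\times\mathcal C&1&5
\end{array}
\]
For each of them we add its mirror image $(i',n-1-j)$, where $i'=i+3$ for $i\in\{1,2,3\}$ and $i'=i$ otherwise. The mirror image has the same $R$. We define its $Y$ by requiring that $Y+\delta$ be the entry of the table with $\delta$ replaced by $-\delta$. For example, $Y(0,0)=-\delta$. Finally we add the digit $(i,2)$, with $R=0$, to each of the eight occupied rows. This defines $D$.

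Let $q_0=m/(m+7)$, and let $q_i=q_0/m$ for the other occupied rows. For $j\neq2$ put $p_{ij}/q_i=n^{Y(i,j)-21}$, which is at most $1/n$. Give the rest of the mass of row $i$ to $(i,2)$, and define $Y(i,2)$ by the same formula, so that $Y(i,2)\geq20$. Let $V$ be $0$ on row $0$ and $1$ on the other rows. Then
\[
v=v_0+V,\qquad\sigma u=21-Y.
\]
Hence $E=\{\alpha,\alpha+\delta\}$ with $\alpha=v_0+21$. Both points lie in $(\amin,\amax)$, since $c-\alpha=V-Y$ takes the values $1$ and $-19$.

\subsection{The symbolic spectrum}

Inspection of the table shows that every digit satisfies
\begin{align*}
R&\leq5-3V,\\
R&\leq1.7+6Y-1.6V+O(\delta),\\
R&\leq1.84+3.2Y-1.6V+O(\delta),
\end{align*}
with absolute implied constants. A sequence admissible for either point of $E$ has $V(w_k)=Y(w_{k+1})+O(\delta)$. Apply the first inequality to $w_1$, the second to $w_2$, and the third to $w_k$ for $k\geq3$. With weights $2^{-k}$ the terms in $V$ and $Y$ cancel up to $O(\delta)$, and
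\[
\sum_{k\geq1}2^{-k}R(w_k)\leq\frac52+\frac{1.7}4+\frac{1.84}4+O(\delta)=3.385+O(\delta).
\]
The set $D$ splits into $30$ classes on each of which $R$ is constant, a class having $m^{R/5}$ elements. So $H(z)\leq R(z)/5+\log30$ and $\bar H(z)\leq\log8$. These logarithms tend to $0$ as $m\to\infty$. By \eqref{P}, for small $\delta$ and large $m$,
\begin{equation}\label{small}
P(\alpha)<0.339\qquad\text{and}\qquad P(\alpha+\delta)<0.339.
\end{equation}

\subsection{The real spectrum}

Let $N_r=1000^r$. Consider the sequences whose $k$-th digit is chosen as follows, according to the interval containing $k/N_r$, for every $r\geq1$.
\[
\begin{array}{c|c|c|c|c}
(1,10]&(10,20]&(20,21]&(21,201]&(201,402]\\\hline
(1,0)&(3,0)&(0,0)&\{0\}\times\mathcal A&\{0\}\times\mathcal C
\end{array}
\]
All other digits are $(1,1)$. We claim that $G_N=\alpha N+O(1)$ for each such sequence $\omega$.

Let $t=N/N_r\in[1,1000]$. The only blocks are the column blocks $(N_r,21N_r]$ and the row blocks $(20N_r,402N_r]$. Apart from its last letters, the pair of words of an $N$-neighbour is therefore that of $\omega$, or its column flip (for $2<t\leq42$), or its row flip (for $20<t\leq402$), or both flips (for $20<t\leq42$). In each case
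\[
F_N-\alpha N=\sum_{k\leq N}V-2\sum_{k\leq N/2}Y+O(1)=N_r\ell(t)+O(1),
\]
where $\ell$ is continuous and piecewise linear. Its slope at $t$ is the value of $V$ at position $tN_r$ minus the value of $Y$ at position $tN_r/2$. The values of $\ell$ at the break points are as follows.
\[
\begin{array}{l|c|c|c|c|c|c}
t&2&20&40&42&402&1000\\\hline
\omega&0&18&18&18+2\delta&0&0\\
\text{column flip}&0&0&0&0&&\\
\text{row flip}&&18&38&0&0&\\
\text{both flips}&&0&20&&&
\end{array}
\]
For $\omega$ we also have $\ell=0$ on $[1,2]$. The first line ends at $0$, so earlier values of $r$ contribute nothing. The column flip uses the digits $(1,0)$, $(1,n-1)$, $(3,n-1)$ and $(0,n-1)$. The row flip uses $(2,0)$, $(m-1,0)$ and $\{m-1\}\times\mathcal A$. All of these belong to $D$, so both are neighbours throughout the stated ranges. The double flip has the digit $(2,n-1)\notin D$ at position $20N_r$, so it is not a neighbour for $t>40$. At every $t$ the least available value of $\ell$ is therefore $0$, which proves the claim.

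By \eqref{balls} these sequences project into $X_\alpha$. Let $\nu$ choose the free digits independently and uniformly. Every approximate square of level $804N_r$ has $\nu$-measure at most
\[
|\mathcal A|^{-180N_r}|\mathcal C|^{-201N_r}=m^{-273N_r}.
\]
Lemma \ref{lem:pack}(b) gives $\dim_PX_\alpha\geq273/804>0.339$. The same calculation for the mirror images of these sequences, with $Y+\delta$ in place of $Y$ and $-\delta$ in place of $\delta$, gives $\dim_PX_{\alpha+\delta}>0.339$.

By \eqref{small} and Theorem \ref{thm:1}, the packing spectrum exceeds the continuous function $P$ at the two points of $E$ and equals it elsewhere. So it is neither continuous nor concave. Moving row $m-1$ to the empty row $7$ leaves $P$ unchanged and makes $E$ empty, so it changes the spectrum. This proves Theorem \ref{thm:2}.

\section{Proof of Theorem \ref{thm:3}}

We first treat the symbolic spectrum, and then show that row runs cannot help to attain the bound. Write $\KL$ for relative entropy. For measurable $w:(0,\infty)\to\Delta$ the definitions give
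\begin{equation}\label{gibbs}
\lambda f_w(1)+\tau(\lambda)-\E(w)=\int_0^\sigma\KL(w\,\|\,p^{(\lambda)})+\int_\sigma^1\KL(\pi w\,\|\,q^{(\lambda)}).
\end{equation}

Given an admissible sequence, let $w=w_k$ on $(\sigma^{k+1},\sigma^k]$. Then $f_w(1)=\alpha$ and $\E(w)$ is the expression maximised in \eqref{P}. Hence $P(\alpha)\leq\lambda\alpha+\tau(\lambda)$, with equality exactly when some admissible sequence has $\pi w_0=q^{(\lambda)}$ and $w_k=p^{(\lambda)}$ for all $k\geq1$. For such a sequence, the relations \eqref{adm} with $k\geq0$ are the two equations in (3). The relations with $k<0$ can be satisfied exactly when $y(w_0)\in J$.

If $y(w_0)\in J$, choose $w_\pm$ with $y(w_\pm)\in J$, $v(w_-)=\min J$ and $v(w_+)=\max J$. Then the inequalities in (3) hold with $w=w_0$. Conversely, suppose that they hold. Every point of $[v(w_-),v(w_+)]$ is $v(z)$ for a convex combination $z$ of $w_\pm$, and $y(z)$ lies in the same interval. So this interval is contained in $J$, and $y(w)\in J$. By Theorem \ref{thm:1}, (2) and (3) are equivalent.

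Now let $w$ be an $\alpha$-profile, and let $\gamma$ lead at time $1$. Then $f_\gamma(1)=\alpha$ and $\E(w_\gamma)=\E(w)$, so \eqref{gibbs} applied to $w_\gamma$ gives $\E(w)\leq\lambda\alpha+\tau(\lambda)$. If equality holds, then $\pi w_\gamma$ charges every occupied row almost everywhere on $(0,1)$. So no row run meets $(0,1)$, and Proposition \ref{prop:upper} gives $P(\alpha)=\lambda\alpha+\tau(\lambda)$.

Together with Lemma \ref{lem:profile}, this proves the bound on $\dim_PX_\alpha$ and shows that (1) implies (2). The converse follows from the bound and Theorem \ref{thm:1}. For the last assertion, suppose that one of the two unions has packing dimension $\tau(0)$. Lemma \ref{lem:profile} with $K=\R$ gives a profile or symbolic profile with $\E(w)\geq\tau(0)$. By the above, or by Proposition \ref{prop:upper}, $P(\alpha)=\tau(0)$ for some $\alpha$, and so (3) holds with $\lambda=0$. The converse is immediate from (1) and (2).

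\section{Proof of Theorem \ref{thm:4}}

The Hausdorff spectrum is the value in \eqref{P} of a constant sequence. We determine when this sequence can be improved by a small perturbation, and then study how \eqref{adm} depends on $p$.

\subsection{Proof of part 1}

Put $\zeta(i,j)=\log Z_i(\lambda)$. Let $w^*$ be King's vector \cite{K}, defined by
\[
-\log w^*=\beta(\lambda)+\lambda(u+v)+(1-\sigma)\zeta.
\]
It is a positive probability vector, with $-\log\pi w^*=\beta(\lambda)+\lambda v-\sigma\zeta$ and $c(w^*)=-\beta'(\lambda)=\alpha$. The admissible sequences are thus the sequences in $\Delta$ of the form $w_k=w^*+\eta_k$, where each $\eta_k\in\R^D$ has sum zero and
\begin{equation}\label{hom}
v(\eta_k)+\sigma u(\eta_{k+1})=0\qquad\text{for all }k\in\Z.
\end{equation}
Here functions on $D$ act on $\R^D$ linearly. By \eqref{adm} and \eqref{haus}, the value of such a sequence in \eqref{P} is
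\[
\dim_HX_\alpha+(1-\sigma)\Big(S(\eta)-\KL(\pi w_0\,\|\,\pi w^*)-\sum_{k\geq1}\sigma^k\KL(w_k\,\|\,w^*)\Big),
\]
where
\[
S(\eta)=-\sigma\zeta(\eta_0)+(1-\sigma)\sum_{k\geq1}\sigma^k\zeta(\eta_k).
\]
Any bounded zero-sum solution $\eta$ of \eqref{hom} gives admissible sequences $w^*\pm\epsilon\eta_k$ for small $\epsilon$, and their relative entropy terms are $O(\epsilon^2)$. Therefore $P(\alpha)\geq\dim_HX_\alpha$, with equality if and only if
\begin{equation}\label{crit}
S(\eta)=0\text{ for all bounded zero-sum solutions of \eqref{hom}.}
\end{equation}

If (a) holds then $\zeta$ is constant and \eqref{crit} is true. Suppose instead that $\zeta$ is not constant. We show that \eqref{crit} is then equivalent to (b).

Assume \eqref{crit}. Taking $\eta_k=0$ for $k\neq0$, we see that $\zeta$ vanishes on every zero-sum vector on which $u$ and $v$ vanish. So $\zeta=a_0+a_1u+a_2v$ for some constants. Suppose that $1,u,v$ are linearly independent. Then there is a solution supported on $\{-1,0\}$ for which $(u,v)$ equals $(0,-\sigma)$ at $\eta_{-1}$ and $(1,0)$ at $\eta_0$. It has $S=-\sigma a_1$, so $a_1=0$. Its shift to $\{0,1\}$ then has $S=\sigma^2a_2$, so $a_2=0$, a contradiction.

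Hence $1,u,v$ are dependent. If $v$ is not constant, $u$ is an affine function of $v$. If $v$ is constant, then $a_1\neq0$ and $u$ is an affine function of $\zeta$. In both cases $u$ depends only on the row, so $u=\log n_i$ and $\zeta=(1-\lambda)u$. Thus $u$ is not constant and $v+\theta u$ is constant for some $\theta$. This says that $\mu=\mu_\theta$.

For $\mu=\mu_\theta$, equation \eqref{hom} reads $\sigma u(\eta_{k+1})=\theta u(\eta_k)$. We have $\theta\neq\sigma$, since $\amin<\amax$. If $|\theta|\neq\sigma$, boundedness on $\Z$ forces $u(\eta_k)=0$ for all $k$, and \eqref{crit} holds. If $\theta=-\sigma$, there is a solution with $u(\eta_k)=(-1)^k$. It has
\[
S(\eta)=-\frac{2\sigma(1-\lambda)}{1+\sigma},
\]
which is non-zero because $\zeta=(1-\lambda)u$ is not constant. This proves part 1 for $\Xs_\alpha$.

If neither (a) nor (b) holds, then $\dim_PX_\alpha\geq P(\alpha)>\dim_HX_\alpha$. If (a) holds, then $\beta(\lambda)=\tau(\lambda)$, and Theorem \ref{thm:3} gives $\dim_PX_\alpha\leq\dim_HX_\alpha$. If (b) holds, then $E=\emptyset$ and $\dim_PX_\alpha=P(\alpha)=\dim_HX_\alpha$. This proves part 1 for $X_\alpha$.

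\subsection{Proof of part 2}

Recall that $P$ is upper semicontinuous in $(p,\alpha)$. Suppose first that $\mu\neq\mu_{-\sigma}$. Then neither $v+\sigma u$ nor $v-\sigma u$ is constant on $D$. So there is a zero-sum vector $\eta$ with $|v(\eta)|\neq\sigma|u(\eta)|$. By a Neumann series, the operator
\[
(s_k)\mapsto\big(v(\eta)s_k+\sigma u(\eta)s_{k+1}\big)
\]
is invertible on $\ell^\infty(\Z)$, with uniformly bounded inverse for all nearby probability vectors.

Let $(w_k)$ attain $P(\alpha)$, and fix $\epsilon\in(0,1)$. The sequence $(1-\epsilon)w_k+\epsilon w^*$ is admissible, its entries are bounded away from zero, and its value is at least $(1-\epsilon)P(\alpha)$. For $(p',\alpha')$ near $(p,\alpha)$ we can make it admissible for the new parameters by adding $s_k\eta$, where $\sup_k|s_k|\to0$ as $(p',\alpha')\to(p,\alpha)$. Hence $P$ is also lower semicontinuous at $(p,\alpha)$.

Now let $\mu=\mu_{-\sigma}$. Since $\amin<\amax$, the $n_i$ are not all equal, and so (a) holds only for $\lambda=1$. The function \eqref{haus} is continuous in $(p,\alpha)$ and is a lower bound for $P$. At $\alpha=\dim\mu$ it equals $P$, which gives lower semicontinuity there. At any other $\alpha$, part 1 shows that $P$ exceeds \eqref{haus} for $\mu_{-\sigma}$, but equals it for $\mu_\theta$ with $\theta\neq-\sigma$ close to $-\sigma$. So $P$ is discontinuous there. This completes the proof of Theorem \ref{thm:4}.

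\end{document}
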